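\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{indentfirst}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Stability and Formation of Screened Potentials in the Generalized Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Higgs mechanism and Debye screening are known to give the Bopp-Podolsky field the same static potential, which oscillates once the generated mass exceeds half the Podolsky mass $m_P$. We solve the corresponding time-dependent linear problem. For an isotropic collisionless plasma with arbitrary temperature, chemical potentials and particle masses, we prove that there is no growing mode if and only if $m_H^2+m_\infty^2\leq m_P^2/4$. Here $m_H$ is the mass due to the Higgs mechanism and $m_\infty$ is the asymptotic photon mass. The two mechanisms are therefore inequivalent: the oscillatory potential always sits on an unstable background in the Higgs case, while every such plasma has a range of stable oscillatory screening. We find the unstable wave numbers, bound the growth rates, and prove that in this range the potential of an inserted charge converges uniformly to the static one. We also treat absorbing media and theories with more derivatives.
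\end{abstract}
\newpage

\section{Introduction}

A medium can turn a long-ranged force into a short-ranged one. Debye and H\"uckel showed this for the electric field in a gas of charges \cite{DH}, and the London brothers for the magnetic field in a superconductor \cite{London}. The second effect has a relativistic counterpart in the Higgs mechanism \cite{Higgs}. In each case the static field behaves as if the photon had a mass.

A static solution describes what is observed only if the background is stable and the field relaxes to that solution. For plasmas these questions were taken up by Landau and by Penrose \cite{Landau,Penrose}. The relativistic theory \cite{Silin,Weldon,BS} showed that a plasma gives the photon three different masses. The Debye mass $m_D$ governs static fields, the plasma frequency $\omega_p$ governs long waves, and the asymptotic mass $m_\infty$ governs short transverse waves. In Maxwell's theory a thermal plasma is stable whatever their values. A rigorous account of its linear response is given in \cite{HNR}.

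The generalized electrodynamics of Bopp and Podolsky \cite{Bopp,Podolsky} makes the potential of a point charge finite by adding a sector of mass $m_P$. This sector carries negative energy \cite{PU}, so stability can no longer be taken for granted. Lee and Wick found that its pole becomes complex when it lies above a threshold for pair creation \cite{LW}; see \cite{DM} for a recent treatment.

Bonin, de Gracia, Nogueira and Pimentel studied both kinds of mass generation in this theory \cite{BGNP}. Their main result is that the two static potentials are the same function of the generated mass. Above $m_P/2$ this function oscillates, as happens in concentrated electrolytes \cite{Kirkwood,BSK}. Their analysis is restricted to zero frequency. Later, Elskens and Kiessling discussed the microscopic foundations of the kinetic theory \cite{EK}, and Singh and Kumar studied screening and transport at temperatures far below $m_P$ \cite{SK}. The work closest to ours is that of Shala and Perlick \cite{SP}. They obtained the dispersion relations of a cold, pressureless plasma and found a critical density at $\omega_p=m_P/2$, above which they describe the transverse waves as evanescent. A cold plasma has no finite Debye mass and no Landau damping, so that model cannot decide the fate of the potentials of \cite{BGNP}.

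Here we decide it, keeping the full dependence of the kinetic response on frequency and wave number. The exact threshold of instability turns out to be set by $m_\infty$, and not by $m_D$ or $\omega_p$. Section \ref{response} recalls the static potential and turns the search for growing modes into a fixed-point problem. Section \ref{higgs} treats the Higgs mechanism. Section \ref{debye} contains the stability criterion, which is our main result. Section \ref{cloud} follows the formation of the screening cloud. Section \ref{beyond} deals with absorption, with higher derivatives and with the temperatures involved, and Section \ref{conclusions} concludes. We set $\hbar=c=k_B=1$ and use the signature $(+,-,-,-)$.

\section{The Retarded Response in the Generalized Classical Electrodynamics}\label{response}

We consider the Lagrangian density
\begin{equation}
\mathcal{L}=-\frac14F_{\mu\nu}F^{\mu\nu}+\frac{1}{2m_P^2}\partial^\mu F_{\mu\nu}\partial_\alpha F^{\alpha\nu}+\frac{m_H^2}{2}A_\mu A^\mu-j^\mu A_\mu ,
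\end{equation}
where $j^\mu$ is conserved and $m_H\geq0$. For $m_H>0$ this is the quadratic gauge-field part of the broken phase \cite{BGNP}. The Higgs boson does not mix with $A_\mu$ at this order. The condition $\partial_\mu A^\mu=0$ follows from the field equations if $m_H>0$, and is a choice of gauge otherwise.

Take fields proportional to $e^{i\mathbf{k}\cdot\mathbf{x}-i\omega t}$, with $\mathbf k$ real and $k=|\mathbf k|>0$, and write
\begin{equation}
z=\omega^2,\qquad w=\omega^2-k^2,\qquad P(w)=w\left(1-\frac{w}{m_P^2}\right).
\end{equation}
The field equations become
\begin{equation}\label{field}
\left[m_H^2-P(w)\right]A^\mu=j^\mu .
\end{equation}
A solution with $\im\omega>0$ is a \textit{growing mode}. We call a background \textit{stable} if it has none.\footnote{We use retarded boundary conditions, as linear response theory does. The Lee-Wick prescription removes growing solutions by a condition in the future. With that prescription our results locate the complex poles.}

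The roots of $P(w)=m_0^2$ are
\begin{equation}\label{mpm}
m_\pm^2(m_0)=\frac{m_P^2\pm m_P\sqrt{m_P^2-4m_0^2}}{2}.
\end{equation}
The static potential found in \cite{BGNP} for a charge $Q$, with $m_0=m_H$ or $m_0=m_D$, is
\begin{equation}\label{static}
\Phi_{m_0}(r)=\int\frac{d^3k}{(2\pi)^3}\frac{Qm_P^2\,e^{i\mathbf k\cdot\mathbf x}}{k^4+m_P^2k^2+m_P^2m_0^2}
=\frac{Qm_P^2}{4\pi r}\,\frac{e^{-m_-r}-e^{-m_+r}}{m_+^2-m_-^2}.
\end{equation}
For $m_0>m_P/2$ one has $m_\pm=m_B\pm i\kappa_B$, where
\begin{equation}\label{kappa}
m_B(m_0)=\tfrac12\sqrt{2m_0m_P+m_P^2},\qquad \kappa_B(m_0)=\tfrac12\sqrt{2m_0m_P-m_P^2}.
\end{equation}
The potential is then proportional to $e^{-m_Br}\sin(\kappa_Br)/r$.

Now let an isotropic medium respond to the longitudinal and transverse parts of the electric field through $j_{L,T}=-i\omega\chi_{L,T}E_{L,T}$. Since $\mathbf E=i\omega\mathbf A-i\mathbf kA^0$ and $\omega j^0=kj_L$, equation (\ref{field}) gives
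\[
(m_H^2-P)E_T=i\omega j_T,\qquad (m_H^2-P)E_L=\frac{iw}{\omega}j_L .
\]
The growing modes are therefore the zeros, for $z\notin[0,\infty)$, of
\begin{equation}\label{D}
D_T=P(w)-m_H^2+z\chi_T,\qquad D_L=\frac{P(w)-m_H^2}{w}+\chi_L .
\end{equation}

We call the medium \textit{passive} if, at each $k$, it obeys the Kramers-Kronig relations
\begin{equation}\label{KK}
\chi_{L,T}(z)=\int_{[0,\infty)}\frac{d\varrho_{L,T}(s)}{s-z}
\end{equation}
with finite positive measures $\varrho_{L,T}$. Define $\Delta_L=-m_P^2D_L$ and $\Delta_T=-m_P^2D_T/z$. Both functions then have the form
\begin{equation}\label{Delta}
\Delta(z)=z-a+\int\frac{d\rho(s)}{z-s},
\end{equation}
with $a>0$ and $\rho\geq0$. Explicitly, with $\delta_s$ the unit mass at $s$,
\begin{align}
a_L&=k^2+m_P^2, & \rho_L&=m_P^2\left(m_H^2\,\delta_{k^2}+\varrho_L\right),\label{rhoL}\\
a_T&=2k^2+m_P^2, & \rho_T&=\left(k^4+m_P^2k^2+m_P^2m_H^2\right)\delta_0+m_P^2\varrho_T .
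\end{align}
Clearly $\Delta<0$ for $z<0$. Hence growing modes correspond to non-real zeros of $\Delta$, and each conjugate pair of zeros gives the two frequencies $\pm\re\omega+i\im\omega$.

If $\rho\neq0$, the function $g(z)=z-\Delta(z)$ maps the upper half-plane into itself, and the zeros of $\Delta$ are its fixed points. We use the Denjoy-Wolff theorem, combined with the Julia-Carath\'eodory theorem, in the following form \cite{Shapiro}. Let $g$ be a holomorphic self-map of the upper half-plane with $g(iy)/y\to0$ as $y\to\infty$. Then either $g$ has a unique fixed point in the half-plane, or there is a real $x$ with $g(x+iy)\to x$ and $\lim\im g(x+iy)/y\leq1$ as $y\to0^+$. The two cases exclude each other.

In our case the last limit equals $\int d\rho(s)/(x-s)^2$, by monotone convergence. So, for each $k$ and each polarization, exactly one of the following holds:\footnote{The same fixed-point equation describes free convolution with a semicircle law \cite{Biane}, and the Denjoy-Wolff theorem is applied to such equations in \cite{BB}. Complex poles of propagators have also been counted by the argument principle \cite{HK}.}
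\begin{itemize}
\item[(a)] there is exactly one pair of growing frequencies;
\item[(b)] there is no growing mode, and some real $x$ satisfies
\begin{equation}\label{DW}
\int\frac{d\rho(s)}{(x-s)^2}\leq1,\qquad\Delta(x)=0 .
\end{equation}
\end{itemize}
We shall use this alternative in Sections \ref{debye} and \ref{beyond}.

\section{The Higgs Mechanism in Real Time}\label{higgs}

Without a medium, all three polarizations obey
\begin{equation}
\omega^2=k^2+m_\pm^2(m_H).
\end{equation}
For $m_H\leq m_P/2$ the frequencies are real. For $m_H>m_P/2$ they are complex for every $k$, as is familiar for fourth-order fields with complex masses \cite{PU}.

To estimate the growth rate, suppose that $\omega^2=X+iY$ satisfies
\begin{equation}\label{region}
X\geq\frac{m_P^2}{2},\qquad 0<Y^2\leq m_P^2\left(m_0^2-\frac{m_P^2}{4}\right)
\end{equation}
for some $m_0$. The quantity $(\im\omega)^2=\frac12(\sqrt{X^2+Y^2}-X)$ decreases with $X$ and increases with $Y^2$. Therefore (\ref{region}) implies
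\begin{equation}\label{rate}
m_0>\frac{m_P}{2},\qquad |\im\omega|\leq\kappa_B(m_0).
\end{equation}
In the Higgs phase (\ref{region}) holds with $m_0=m_H$, and the bound is reached as $k\to0$.

Thus the wave number $\kappa_B$ of the static oscillations is also the largest growth rate of the background. The oscillatory potential never occurs in a stable Higgs vacuum. The static analogy might suggest the same for a plasma. We show next that this is false.

\section{Debye Screening in Real Time}\label{debye}

Consider a neutral plasma with finitely many species. Species $i$ has charge $q_i\neq0$, mass $m_i\geq0$, energy $\varepsilon=\sqrt{p^2+m_i^2}$ and velocity $\mathbf v=\mathbf p/\varepsilon$. Its equilibrium distribution $f_i(\varepsilon)$ includes the spin multiplicity. We assume that $f_i$ is continuously differentiable, that $f_i'<0$, and that $f_i$ and $f_i'$ decay exponentially. Fermi-Dirac distributions with any $T>0$ and any chemical potentials qualify. We keep $m_H\geq0$, so both mechanisms may act together.

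The perturbations obey the linearized Vlasov equation
\begin{equation}\label{vlasov}
\left(\partial_t+\mathbf v\cdot\nabla\right)\delta f_i=-q_i\,\mathbf E\cdot\mathbf v\,f_i' .
\end{equation}
This is the hard-loop approximation to the quantum plasma, valid for $\omega$ and $k$ small compared with the particle momenta \cite{BI}. It suits the present problem, because the thresholds of a hot plasma lie at $m_P\sim eT\ll T$.

Let $u=\mathbf v\cdot\mathbf k/k$, and introduce the positive measures
\begin{equation}
d\nu=-\sum_iq_i^2f_i'\,\frac{d^3p}{(2\pi)^3},\qquad d\lambda=u^2d\nu,\qquad d\tau=\frac{v^2-u^2}{2}\,d\nu .
\end{equation}
Solving (\ref{vlasov}) and using the symmetry $u\to-u$ gives the standard susceptibilities \cite{Silin,BS}
\begin{equation}\label{chi}
\chi_L=\int\frac{d\lambda}{k^2u^2-z},\qquad\chi_T=\int\frac{d\tau}{k^2u^2-z}.
\end{equation}
They have the form (\ref{KK}) with $s=k^2u^2$. At fixed speed, $u$ is uniform on $[-v,v]$, and the speeds equal or approach $1$. So $\varrho_{L,T}$ are carried by $(0,k^2)$ and have continuous positive densities there.

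The three masses of the plasma are
\begin{equation}
m_D^2=\int d\nu,\qquad\omega_p^2=\int d\lambda=\int d\tau=\frac13\int v^2d\nu,\qquad m_\infty^2=\int\frac{d\tau}{1-u^2}.
\end{equation}
Averaging over angles and integrating by parts yields the usual expression
\begin{equation}
m_\infty^2=\sum_iq_i^2\int\frac{d^3p}{(2\pi)^3}\frac{f_i}{\varepsilon}.
\end{equation}
Since $v^2-u^2\leq v^2(1-u^2)$ and $v\leq1$, we have
\begin{equation}\label{order}
\omega_p^2<m_\infty^2\leq\frac32\omega_p^2\leq\frac12m_D^2 .
\end{equation}
The last two relations are equalities for massless particles. We set
\begin{equation}
m_L^2=m_H^2+\omega_p^2,\qquad m_T^2=m_H^2+m_\infty^2,\qquad m_S^2=m_H^2+m_D^2,
\end{equation}
so that $m_L<m_T<m_S$. At $z=0$ we have $\chi_L=m_D^2/k^2$, and the static potential is (\ref{static}) with $m_0=m_S$. This recovers both cases of \cite{BGNP}.

We begin with the longitudinal modes. Let $z=X+iY$ be a zero of $\Delta_L$ with $Y\neq0$. The imaginary part of (\ref{Delta}) shows that $d\pi=d\rho_L/|z-s|^2$ is a probability measure. Its mean $\bar s$ lies in $[0,k^2]$. The real part of (\ref{Delta}) gives $X-a_L+X-\bar s=0$, so
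\[
X-\bar s=\frac{a_L-\bar s}{2}\geq\frac{m_P^2}{2}.
\]
The total mass of $\rho_L$ is $m_P^2m_L^2$. Hence
\begin{equation}
m_P^2m_L^2=\int|z-s|^2d\pi\geq Y^2+(X-\bar s)^2\geq Y^2+\frac{m_P^4}{4}.
\end{equation}
Thus (\ref{region}) holds with $m_0=m_L$.

For the transverse modes, put $b=k^2(1-u^2)$ and $d\tilde\tau=u^2d\tau/(1-u^2)$. The measure $\tilde\tau$ has total mass $m_\infty^2-\omega_p^2$. The identity
\[
\frac{z}{z-k^2u^2}=\frac{1}{1-u^2}\left(1-\frac{u^2w}{w+b}\right)
\]
turns (\ref{D}) into
\begin{equation}\label{DT}
D_T=P(w)-m_T^2+\int\frac{w}{w+b}\,d\tilde\tau .
\end{equation}
At a non-real zero, both $D_T$ and $D_T/w$ have vanishing imaginary part. Dividing these two conditions by $\im w$, we obtain
\begin{equation}
\frac{2\re w}{m_P^2}=1+\int\frac{b\,d\tilde\tau}{|w+b|^2},\qquad
\frac{m_T^2}{|w|^2}=\frac{1}{m_P^2}+\int\frac{d\tilde\tau}{|w+b|^2}.
\end{equation}
Therefore $\re w\geq m_P^2/2$ and $|w|\leq m_Pm_T$. Since $z=w+k^2$, this gives (\ref{region}) with $m_0=m_T$.

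By (\ref{rate}), longitudinal growing modes require $m_L>m_P/2$ and transverse ones require $m_T>m_P/2$. We now show that these conditions are also sufficient.

The point $x$ in (\ref{DW}) cannot lie in $(0,k^2)$, where the density of $\rho$ makes the integral diverge. It cannot lie in $(-\infty,0]$, where $\Delta<0$ whenever that integral is finite. On $(k^2,\infty)$ the function $\Delta$ is strictly convex, tends to $+\infty$, and has derivative $1-\int d\rho/(x-s)^2$. So (\ref{DW}) asks for a zero with non-negative slope in $[k^2,\infty)$, with one-sided limits at the endpoint. By convexity such a zero exists exactly when the infimum of $\Delta$ is not positive. Thus
\begin{equation}\label{criterion}
\text{there is no growing mode at }k\quad\Longleftrightarrow\quad\inf_{w>0}\Delta\leq0 .
\end{equation}
Also, the set of unstable $k$ is open, because non-real zeros survive small perturbations (Hurwitz's theorem).

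For transverse modes, $D_T\to-m_T^2$ as $w\to0^+$, and $D_T<0$ for $w\geq m_P^2$. So (\ref{criterion}) asks that $D_T\geq0$ somewhere in $(0,m_P^2)$. At fixed $w>0$, expression (\ref{DT}) decreases strictly with $k$. It tends to $P(w)-m_L^2$ as $k\to0$. It tends to $P(w)-m_T^2$ as $k\to\infty$, uniformly on $(0,m_P^2)$. The maximum of $P$ is $m_P^2/4$. Hence, if $m_T>m_P/2$, the unstable wave numbers form a half-line $k>k_T$ with $k_T$ finite. Moreover, $k_T>0$ exactly when $m_L<m_P/2$.

For longitudinal modes we have
\begin{equation}\label{DeltaL}
\Delta_L=w-m_P^2+\frac{m_P^2m_H^2}{w}+m_P^2\int\frac{d\lambda}{w+b},
\end{equation}
which decreases with $k$ at fixed $w>0$. The unstable wave numbers thus form an interval $0<k<k_L$. Since $b\leq k^2$,
\[
\Delta_L\geq w-m_P^2+\frac{m_P^2m_L^2}{w+k^2}\geq2m_Pm_L-m_P^2-k^2 .
\]
So $k_L\geq2\kappa_B(m_L)>0$ if $m_L>m_P/2$. As $k\to\infty$ the last term of (\ref{DeltaL}) decreases to zero, and the infimum of the other terms is $2m_Pm_H-m_P^2$. Hence $k_L$ is finite exactly when $m_H<m_P/2$.

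We have proved our main result.
\begin{quote}\itshape
The plasma is stable if and only if
\begin{equation}\label{main}
m_H^2+m_\infty^2\leq\frac{m_P^2}{4}.
\end{equation}
If $m_L<m_P/2<m_T$, the growing modes are transverse and occupy a half-line $k>k_T>0$. If $m_L\geq m_P/2$, every transverse wave number is unstable. Longitudinal growing modes exist if and only if $m_L>m_P/2$, and occupy an interval $0<k<k_L$. Each unstable wave number carries one pair of growing frequencies per polarization. The growth rates are at most $\kappa_B(m_T)$ for transverse modes and $\kappa_B(m_L)$ for longitudinal ones.
\end{quote}

Several consequences follow. First, the static threshold $m_S=m_P/2$ is always reached before the instability. For $m_H=0$, relation (\ref{order}) shows that every plasma with
\begin{equation}\label{window}
\frac{m_P}{2}<m_D\leq\frac{m_P}{\sqrt2}
\end{equation}
is stable and has an oscillatory potential. For massless particles the upper limit is exact. For massive ones the range is wider. A non-relativistic Boltzmann gas of mass $m$ has $m_\infty^2/m_D^2\simeq T/m$, so it is stable up to $m_D\simeq(m_P/2)\sqrt{m/T}$. A Higgs vacuum and a plasma can therefore have identical static potentials while only the plasma is stable.

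Second, the growth rates have simple limits. As $k\to0$, both dispersion relations tend to $P(w)=m_L^2$, so the longitudinal bound $\kappa_B(m_L)$ is sharp. As $k\to\infty$, Hurwitz's theorem applied to (\ref{DT}) gives, for $m_T>m_P/2$,
\begin{equation}
\im\omega\sim\frac{m_P}{2k}\sqrt{m_T^2-\frac{m_P^2}{4}} .
\end{equation}

Third, in the cold limit $m_\infty\to\omega_p$, and (\ref{main}) with $m_H=0$ reduces to the critical density of \cite{SP}. At nonzero temperature the instability sets in strictly below that density, and it does so at short wavelengths. For massless particles the threshold value of $\omega_p^2$ is two thirds of the cold one.

\section{The Formation of the Screening Cloud}\label{cloud}

The absence of growing modes does not yet show that the static potential is reached. To prove this we need a spectral representation with bounds that are uniform in $k$.

Let $\Delta$ be $\Delta_L$ or $\Delta_T$, and suppose that it has a zero $x_g>k^2$ with $\Delta'(x_g)>0$. This zero is the massive sector, shifted by the medium. Subtracting $\Delta(x_g)=0$ from (\ref{Delta}) gives
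\begin{equation}
\Delta(z)=(z-x_g)R(z),\qquad R(z)=1+\int\frac{d\rho(s)}{(x_g-s)(s-z)}.
\end{equation}
The function $R$ maps the upper half-plane into itself, and so does $-1/R$. Also, $R\to1$ at infinity, and $R>0$ on $(-\infty,0)$ and on $[x_g,\infty)$. The Nevanlinna representation \cite{Donoghue} therefore gives $1/R=1+\int d\eta_0(s)/(z-s)$, with a finite positive measure $\eta_0$ on $[0,x_g)$. Setting $d\eta=d\eta_0/(x_g-s)$ and taking partial fractions, we obtain
\begin{equation}\label{spectral}
\frac{1}{\Delta(z)}=\int\frac{d\sigma(s)}{z-s},\qquad\sigma=Z\delta_{x_g}-\eta,\qquad Z=\frac{1}{\Delta'(x_g)}.
\end{equation}
The behavior at infinity gives $\int d\sigma=1$. The sign of $\Delta$ as $z\to0^-$ gives $\int d\eta/s\leq Z/x_g$. Hence
\begin{equation}\label{variation}
\int d|\sigma|=2Z-1,\qquad\int\frac{d|\sigma|}{s}\leq\frac{2Z}{x_g}.
\end{equation}

Consider the longitudinal channel with $m_L<m_P/2$, and write $m_\pm=m_\pm(m_L)$. For $w>0$, equation (\ref{DeltaL}) gives $\Delta_L\leq(w-m_+^2)(w-m_-^2)/w$. It also gives $\Delta_L>0$ for $w\geq m_P^2$. The largest zero thus satisfies $m_+^2\leq x_g-k^2<m_P^2$. At this zero
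\[
\Delta_L'(x_g)\geq1-\frac{m_P^2m_L^2}{m_+^4}=1-\frac{m_-^2}{m_+^2}>0 .
\]
Consequently, for all $k$,
\begin{equation}\label{ZL}
2Z-1\leq C_L\equiv\left(1-\frac{4m_L^2}{m_P^2}\right)^{-1/2},\qquad\frac{a_L}{x_g}\leq2 .
\end{equation}

We can now pose the initial value problem, taking $m_H=0$. A charge $Q$ is held at the origin. At $t=0$ the plasma is unperturbed, and the field is the static vacuum field of the charge, with vanishing time derivative. By spherical symmetry $\mathbf B=0$ and $\mathbf E=-\nabla\Phi$. Let $\psi(t,k)$ be the spatial Fourier transform of $\nabla\cdot\mathbf E$. The generalized Gauss law reads
\begin{equation}
\ddot\psi+a_L\psi=m_P^2\left(Q+\delta j^0\right),\qquad\psi(0)=\psi_0\equiv\frac{Qm_P^2}{a_L},\qquad\dot\psi(0)=0 .
\end{equation}
Amp\`ere's law follows from it and from charge conservation.

Under the transform $\hat\psi=\int_0^\infty e^{i\omega t}\psi\,dt$, with $\im\omega$ large, equation (\ref{vlasov}) gives $\widehat{\delta j^0}=-\chi_L\hat\psi$. Therefore
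\begin{equation}\label{laplace}
\hat\psi=\frac{i\psi_0}{\omega}\,\frac{z-a_L}{\Delta_L(z)}.
\end{equation}
Assume $\omega_p<m_P/2$. Inserting (\ref{spectral}) and inverting the transform gives
\begin{equation}
\psi(t,k)=\psi_0\int\left[\frac{a_L}{s}+\left(1-\frac{a_L}{s}\right)\cos\left(\sqrt s\,t\right)\right]d\sigma(s).
\end{equation}
We have $\int d\sigma/s=-1/\Delta_L(0)=(a_L+m_P^2m_D^2/k^2)^{-1}$, so the first term reproduces (\ref{static}) with $m_0=m_D$. The remainder is
\begin{align}
\Phi(t,r)-\Phi_{m_D}(r)&=\frac{Qm_P^2}{2\pi^2}\int_0^\infty\frac{dk}{k^2+m_P^2}\,\frac{\sin kr}{kr}\,I(t,k),\label{remainder}\\
I(t,k)&=\int\left(1-\frac{a_L}{s}\right)\cos\left(\sqrt s\,t\right)d\sigma(s).
\end{align}
By (\ref{variation}) and (\ref{ZL}),
\begin{equation}\label{dominate}
\int\left|1-\frac{a_L}{s}\right|d|\sigma|\leq(2Z-1)+4Z\leq5C_L .
\end{equation}
We show that (\ref{remainder}) tends to zero by examining each part of $\sigma$.

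On $(0,k^2)$, the imaginary part of $\Delta_L(x+iy)$ converges locally uniformly, as $y\to0^+$, to $-\pi$ times the density of $\rho_L$. That density is positive, so $1/\Delta_L$ stays locally bounded and $\sigma$ is absolutely continuous there. This part of $I$ tends to zero at each $k$ by the Riemann-Lebesgue lemma. Its contribution to (\ref{remainder}) then tends to zero by (\ref{dominate}) and dominated convergence.

There is no atom at $s=0$, by (\ref{variation}). An atom at $s=k^2$ requires $\Delta_L\to0$ as $w\to0^+$, that is, $k^2=\int d\lambda/(1-u^2)$. This holds for at most one $k$, which does not affect the integral.

Above $k^2$ the measure consists of atoms at the zeros of $\Delta_L$. By strict convexity these are $x_g$ and at most one other, the plasmon, and both are simple. Each is therefore a real-analytic function $x(k)$ on an open set of wave numbers. Neither is constant on an interval, because
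\[
\Delta_L=x-k^2-m_P^2+m_P^2\int\frac{d\lambda}{x-k^2u^2}
\]
is strictly convex in $k^2<x$ at fixed $x$. So, up to a countable set, each domain is a countable union of intervals on which $x'(k)\neq0$. On each interval we change variables to $\Omega=\sqrt{x(k)}$. By (\ref{dominate}), the total contribution to (\ref{remainder}) is the cosine transform of an integrable function of $\Omega$. It tends to zero as well.

This proves convergence at each $r$. By (\ref{dominate}), the functions (\ref{remainder}) are equicontinuous in $r$ and vanish as $r\to\infty$, uniformly in $t$. The convergence is thus uniform.
\begin{quote}\itshape
If $m_H=0$ and $\omega_p<m_P/2$, then
\begin{equation}
\lim_{t\to\infty}\ \sup_{r\geq0}\left|\Phi(t,r)-\Phi_{m_D}(r)\right|=0 .
\end{equation}
In particular, this holds in every stable plasma, including the oscillatory range (\ref{window}).
\end{quote}
The threshold is sharp. If $\omega_p>m_P/2$, then (\ref{laplace}) has poles with $\im\omega>0$ for all $k<k_L$, and these components of the field grow exponentially. In the intermediate range $\omega_p<m_P/2<m_\infty$ the spherical cloud still forms, but the background is unstable to transverse waves.

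\section{Beyond the Collisionless Podolsky Plasma}\label{beyond}

The stability found above relies on the fact that a collisionless plasma does not absorb at timelike momenta. Suppose instead that a passive medium absorbs at every frequency, in the sense that $\int d\varrho(s)/(x-s)^2=\infty$ for all $x\geq0$. Then (\ref{DW}) has no solution, and alternative (a) holds:
\begin{quote}\itshape
A passive medium that absorbs at every frequency has exactly one pair of growing frequencies for each wave number and polarization.
\end{quote}
No perturbation theory enters this statement. It is an exact form of the destabilization of negative-energy waves by dissipation \cite{KM}, the mechanism that also produces the Lee-Wick poles in vacuum.

Collisions and pair creation should therefore make the stable plasma weakly unstable. We can bound this effect. Let $m_T<m_P/2$, and add any correction $\delta\chi$ to (\ref{chi}). A non-real zero of the corrected dispersion relation satisfies $\Delta(z)=m_P^2\delta\chi(z)$, where $\Delta$ is the collisionless function. Equations (\ref{spectral}) and (\ref{variation}) give $|\im z|\leq(2Z-1)|\Delta(z)|$. For longitudinal modes, $Z$ is bounded in (\ref{ZL}).

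For transverse modes, (\ref{DT}) shows that $D_T''\leq-2/m_P^2$ for $w>0$, and that $D_T\geq m_P^2/4-m_T^2>0$ at $w=m_P^2/2$. So $D_T$ has a largest zero $w_g<m_P^2$, with negative slope. Taylor's formula about $w_g$ gives
\[
\frac{m_P^2}{4}-m_T^2\leq\max_{h\in\mathbb R}\left[D_T'(w_g)h-\frac{h^2}{m_P^2}\right]=\frac{m_P^2}{4}D_T'(w_g)^2 .
\]
Here $Z=x_g/(m_P^2|D_T'(w_g)|)$, with $x_g=k^2+w_g$. In both channels we conclude that
\begin{equation}\label{robust}
|\im\omega^2|\leq\frac{2\left(k^2+m_P^2\right)}{\sqrt{1-4m_T^2/m_P^2}}\,\left|\delta\chi(\omega,k)\right| .
\end{equation}
Below the threshold (\ref{main}), then, $\im\omega^2$ is at most of first order in the correction. Above it, growth is present without any correction. We do not compute $\delta\chi$ here.

The criterion also extends to theories with more derivatives. Replace $P$ in (\ref{field}) by
\begin{equation}
P(w)=w\prod_{j=1}^N\left(1-\frac{w}{M_j^2}\right),\qquad0<M_1<\dots<M_N .
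\end{equation}
Between consecutive zeros, $P$ has exactly one critical point. Let $c_*$ be the smallest of its local maxima, all of which are positive. Counting crossings shows that, for $c>0$, all $N+1$ roots of $P(w)=c$ are real exactly when $c\leq c_*$. Equations (\ref{D}) and (\ref{DT}) remain valid.

If $m_T^2>c_*$, then $P-m_T^2$ has a non-real root. It is also the locally uniform limit of $D_T$ off the real axis as $k\to\infty$. By Hurwitz's theorem there are growing modes at large $k$.

Now let $m_T^2\leq c_*$. For $z<0$, both $D_T$ and $wD_L$ are negative, so only non-real zeros have to be excluded. By Hurwitz's theorem it suffices to do this for $m_H>0$ and $m_T^2<c_*$, with $\tilde\tau$ and $\lambda$ replaced by measures of the same total mass concentrated on $n$ distinct values $b_1,\dots,b_n\in(0,k^2)$. Then
\[
D_T=P-m_T^2+\sum_{l=1}^n\frac{\tilde\tau_l\,w}{w+b_l},\qquad
wD_L=P-m_H^2-\sum_{l=1}^n\frac{\lambda_l\,w}{w+b_l},
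\]
and each of these rational functions has $N+1+n$ zeros. We locate all of them on the real axis.

For $w\geq0$, each function is negative at the zeros of $P$ and positive at its local maxima. For even $N$ it also tends to $+\infty$. This gives $N+1$ positive zeros. The residues of each function have a common sign, which gives $n-1$ zeros between the poles. The residues of $D_T$ are negative and $D_T\to-\infty$ as $w\to-\infty$, so $D_T$ has one more zero to the left of all the poles. The residues of $wD_L$ are positive and its value at the origin is $-m_H^2$, so it has one more zero between the last pole and the origin. We have thus shown:
\begin{quote}\itshape
For every $N\geq1$, the collisionless plasma is stable if and only if $m_H^2+m_\infty^2\leq c_*$.
\end{quote}
For $N=1$ we have $c_*=m_P^2/4$, and this is a second proof of (\ref{main}).

Finally, we return to the Podolsky theory with $m_H=0$ and estimate the temperatures involved. An ultrarelativistic electron-positron plasma with zero chemical potential has
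\begin{equation}
m_D^2=\frac{e^2T^2}{3},\qquad m_\infty^2=\frac{e^2T^2}{6},\qquad\omega_p^2=\frac{e^2T^2}{9}.
\end{equation}
Oscillations begin at $T_B=\sqrt3\,m_P/(2e)$. The transverse instability begins at $\sqrt2\,T_B$ and the longitudinal one at $\sqrt3\,T_B$. With $e\simeq0.303$ and the value $m_P=370$ GeV used in \cite{BGNP}, these temperatures are
\begin{equation}
1.06\ \text{TeV},\qquad1.50\ \text{TeV},\qquad1.83\ \text{TeV}.
\end{equation}
The first corresponds to $1.2\times10^{16}$ K.\footnote{The 2019 preprint \cite{BGNP} quotes $T_B\sim10^{23}$ K. Its own formula for $m_D$, with the same $m_P$, gives the value stated here.} The numbers are only indicative, since the other Standard Model fields matter at such temperatures. The ratios $1:\sqrt2:\sqrt3$ hold for any set of massless charged species at zero chemical potential.

\section{Conclusions}\label{conclusions}

We extended the static theory of mass generation in the generalized electrodynamics to all frequencies. The mass formula (\ref{mpm}) still controls the answer, but it must be evaluated at three different masses. The potential oscillates when $m_S$ exceeds $m_P/2$. Transverse waves grow when $m_T$ does, and longitudinal waves grow when $m_L$ does.

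For the Higgs mechanism the three masses coincide, and oscillation always comes with instability. In a plasma they differ. There is then a range in which the collisionless plasma is stable, the potential oscillates, and an inserted charge builds up that potential in the course of time. The analogy between the two mechanisms is therefore a property of the static limit.

Our results concern the linearized equations about isotropic backgrounds. Absorption at all frequencies restores an instability, whose size is bounded by (\ref{robust}). The value of that rate in the full quantum theory, the speed of relaxation, and the nonlinear fate of the growing modes remain open.

\end{document}
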